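\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Free genus of satellite knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the additivity of free genus to inequalities for satellite knots.
For odd winding number, the free genus of a satellite is at least the genus of the pattern plus the free genus of the companion.
For even non-zero winding number, this holds with the last term multiplied by $2/3$, and the constant is optimal.
\end{abstract}

\maketitle

\section{Introduction}
A Seifert surface for a knot $K$ in $S^3$ is called {\it free} if its exterior is a handlebody, and the {\it free genus} $g_f(K)$ is the least genus of a free Seifert surface (\cite{K}).
We write $E(K)$, $g(K)$ and $t(K)$ for the exterior, the genus and the tunnel number of $K$.

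Schubert (\cite{S}) proved that genus is additive under connected sum. More generally, he proved that the genus of a satellite with winding number $w$ is at least the genus of the pattern plus $w$ times that of the companion.
Ozawa (\cite{O}) proved additivity for free genus.
Less is known about other satellites.
Doubled knots can have arbitrarily large free genus (\cite{M}, \cite{Lv}).
Since $t\le 2g_f$, the results of \cite{SS} and \cite{Li} bound the free genus of a satellite below by $1/6$ of the tunnel number of the companion and by $1/2$ of that of the pattern.
Here we give bounds in terms of their free genera.

We allow several companions.
Let $L=L_0\cup L_1\cup\dots\cup L_n$ be a link such that $L_1\cup\dots\cup L_n$ is trivial, and put $w_i=|lk(L_0,L_i)|$.
Given knots $K_1,\dots,K_n$, replace each $N(L_i)$, $i\ge1$, by $E(K_i)$, exchanging meridian and longitude.
The result is $S^3$, and $L_0$ becomes the {\it satellite} $L(K_1,\dots,K_n)$, with {\it pattern} $L_0$, {\it companions} $K_i$ and {\it winding numbers} $w_i$.
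For $w\ge1$, let $g_w(J)$ be the least total genus of $w$ disjoint Seifert surfaces for a knot $J$ which cut $E(J)$ into handlebodies. Thus $g_1=g_f$.

\begin{theorem}\label{main}
Let $K=L(K_1,\dots,K_n)$, where all $w_i$ are positive. Then
\begin{align}
g_f(K)&\ge g(L_0)+\sum_i g_{w_i}(K_i),\label{comp}\\
g_f(K)&\ge g_f(L_0)+\sum_i w_i\,g(K_i).\label{patt}
\end{align}
Equality holds in \eqref{comp} if $L_0$ is fibered and $L_1,\dots,L_n$ are transverse to the fibers.
Moreover, $g_w\ge g_f$ if $w$ is odd, and $g_w\ge\frac{w}{w+1}g_f$ if $w$ is even.
\end{theorem}

If $L_0$ is trivial and the $L_i$ are meridians of it, then $K=K_1\#\cdots\#K_n$, and the equality in \eqref{comp} is Ozawa's theorem.
Taking a torus knot and its axis, we find that the $(p,q)$-cable of $J$, $p\ge2$, has free genus exactly $g_p(J)+(p-1)(|q|-1)/2$.
For $n=1$ and every positive winding number we get $g_f(K)\ge g(L_0)+\frac23g_f(K_1)$, and the factor $\frac23$ can be dropped when the winding number is odd.

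For winding number zero, the tunnel number takes the place of $g_w$.
Recall that $L_0\cup L_1$ is a {\it homology boundary link} if its group has a free quotient of rank two.

\begin{theorem}\label{zero}
Let $K=L(K_1)$, where $w_1=0$.
\begin{itemize}
\item[(a)] $g_f(K)\ge g_f(L_0)$.
\item[(b)] If $L$ is not a homology boundary link, then $g_f(K)\ge t(K_1)$.
\item[(c)] If $K$ is an $m$-twisted double of a non-trivial knot $K_1$, then $g_f(K)$ is $t(K_1)$ or $t(K_1)+1$. It is $t(K_1)+1$ unless $m$ is one of the finitely many $($\cite{Ha}$)$ boundary slopes of $K_1$.
\end{itemize}
\end{theorem}

One would like to merge \eqref{comp} and \eqref{patt} into the literal analogue of Schubert's inequality, $g_f(K)\ge g_f(L_0)+w_1g_f(K_1)$.
This is false, even for $w_1=1$, and the constant $\frac23$ cannot be improved.

\begin{theorem}\label{sharp}
\begin{itemize}
\item[(a)] There is a satellite $K=L(K_1)$ with $w_1=1$ such that $g_f(L_0)=2$, $g_f(K_1)=3$ and $g_f(K)=4$.
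\item[(b)] There is a knot of free genus $3$ whose $(2,1)$-cable has free genus $2$.
\end{itemize}
\end{theorem}

We do not know whether the hypothesis in Theorem \ref{zero}(b) can be weakened to $L$ being non-split, or whether $w/(w+1)$ is optimal for even $w\ge4$.

Several ideas come from earlier work.
Compressing a free Seifert surface and studying a Heegaard splitting of the new exterior is the method of \cite{O}; Baker (\cite{B}) uses a similar reduction for the Morse--Novikov number.
The number $\tau(E(F))$ below appears in \cite{O2}.
Extending a splitting over a product of a disk and a circle is due to Scharlemann and Schultens (\cite{SS}).
Schirmer (\cite{Sc}) and Li (\cite{Li}) imitate, in a solid torus, the part of a splitting on one side of a torus, and Schirmer uses the tree dual to that part.
The new step is the count in Section 3.

\section{Preliminaries}
All manifolds are compact and orientable.
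If every component of a 3-manifold $M$ has boundary, let $\tau(M)$ be the least number of disjoint proper arcs ({\it tunnels}) in $M$ whose exterior is a union of handlebodies.

A {\it surface in $E(K)$} is a properly embedded oriented surface $F$, possibly disconnected or empty, whose boundary curves are essential in $\partial E(K)$.
It has {\it weight} $w\ge0$ if $\partial F$ is homologous in $\partial E(K)$ to $\pm w$ times the longitude.
Let $E(F)$ be $E(K)$ cut along $F$, and put
\[
\varphi(F)=\tau(E(F))+\tfrac12\bigl(|\partial F|-\chi(F)\bigr).
\]
For a union of disjoint Seifert surfaces, the second term is the total genus.

If a Morse function $f$ on a 3-manifold has $c_j$ critical points of index $j$, we say that it has $c_1+c_2$ {\it saddles} and $c_0+c_3$ {\it extrema}. We put
\[
c(f)=\tfrac12(c_1+c_2-c_0-c_3)=c(-f).
\]
A {\it height function} for $F$ is a Morse function $f\ge0$ on $E(F)$ which vanishes exactly on the boundary and has no critical point there.
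We take $f$ to be a collar coordinate near $F$. Thus, if a component of $F$ separates, changing the sign of $f$ on one side makes it a regular level and preserves $c(f)$.

\begin{lemma}\label{height}
$\varphi(F)=\frac12|\partial F|+\min c(f)$, where $f$ ranges over the height functions for $F$.
\end{lemma}

\begin{proof}
A height function builds $E(F)$ from a collar of its boundary.
Cancel the 0-handles and attach the remaining $c_1-c_0$ 1-handles first. Their cores are tunnels.
Conversely, a system of tunnels gives such a handle decomposition. Hence $\min(c_1-c_0)=\tau(E(F))$.
Since $c_0-c_1+c_2-c_3=-\chi(E(F))=-\chi(F)$, we have $c(f)=c_1-c_0-\chi(F)/2$.
\end{proof}

The inequality $\varphi(F)\le\frac12|\partial F|+c(f)$ holds for any Morse function which is constant on $\partial E(F)$ and increases inwards from it, since we can extend it over an outer collar and add a constant.

Put $g_0(K)=t(K)$.

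\begin{proposition}\label{min}
For $w\ge0$, $g_w(K)$ is the minimum of $\varphi(F)$ over all surfaces $F$ of weight $w$ in $E(K)$.
\end{proposition}

\begin{proof}
The value $g_w(K)$ is attained by the coherently oriented surfaces in its definition, or by $F=\emptyset$ if $w=0$.
Conversely, we modify a given $F$ without increasing $\varphi$.

If two adjacent curves of $\partial F$ are oppositely oriented, join them by the annulus between them and push it inside.
Then $\frac12(|\partial F|-\chi(F))$ drops by one, and $E(F)$ changes by attaching a thickened annulus along its two faces.
Drilling a spanning arc of this annulus turns it into a 1-handle, so $\tau$ grows by at most one.
Hence we may assume that $\partial F$ consists of $w$ coherent longitudes.

Closed components separate. By changing the sign of a height function across each of them, we see that deleting them does not increase $\varphi$.
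This settles the case $w=0$.
A connected surface represents zero or a generator of $H_2(E(K),\partial E(K))$, so for $w>0$ we are left with $w$ disjoint Seifert surfaces.
Each component of $E(F)$ has connected boundary. Slide the ends of its tunnels to the positive side of $F$, and tube $F$ along them.
The total genus becomes $\varphi(F)$.
Each new complementary region is a tunnel exterior with 1-handles attached, hence a handlebody.
\end{proof}

\begin{proposition}\label{parity}
If $w$ is odd, then $g_w\ge g_f$. If $w>0$ is even, then $g_w\ge\frac{w}{w+1}g_f$.
\end{proposition}

\begin{proof}
Take $w$ surfaces realizing $g_w$.
If $w$ is odd, orient them so that their union has weight one, and apply Proposition \ref{min}.
If $w$ is even, add a parallel copy of one with the smallest genus. This gives $g_f\le g_{w+1}\le(1+1/w)g_w$.
\end{proof}

\begin{proposition}\label{incomp}
Every knot $K$ has an incompressible Seifert surface $F$ with $\varphi(F)=g_f(K)$.
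\end{proposition}

\begin{proof}
Among Seifert surfaces with $\varphi(F)=g_f(K)$, take one of least genus, and suppose that it has a compressing disk $D$.
Let $M$ be $E(F)$ cut along $D$.
A minimal tunnel system gives a Heegaard splitting of the irreducible manifold $E(F)$.
By \cite[Lemma 1.1]{CG}, we may assume that $D$ meets the Heegaard surface in one circle and misses a complete disk system of the compression body.
Hence the tunnels can be chosen disjoint from $D$, and $\tau(M)\le\tau(E(F))$.

If $F'$ is the compressed surface, then $E(F')$ is $M$ with a 2-handle attached. So $\tau(E(F'))\le\tau(E(F))+1$ and $\varphi(F')\le\varphi(F)$.
After deleting a closed component, if there is one, we have a Seifert surface of smaller genus, and its value of $\varphi$ is $g_f(K)$ by Proposition \ref{min}. This is a contradiction.
\end{proof}

Let $T$ be a union of disjoint tori in the interior of $E(K)$.
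A height function $f$ is {\it adapted} to $T$ if it has no critical point on $T$, and each torus is a product $k\times S^1$ on which $f$ depends only on the point of $k$ and is a Morse function of it away from $F$.

\begin{lemma}\label{adapt}
If $T$ is incompressible and a Seifert surface $F$ meets $T$ in essential circles, then $F$ has a height function $f$ adapted to $T$ with $\varphi(F)=c(f)+\frac12$.
\end{lemma}

\begin{proof}
The pieces of $T$ in $E(F)$ are incompressible annuli and tori.
Untelescope the Heegaard splitting given by a minimal tunnel system, after splitting off the characteristic compression body of $\partial E(F)$.
We obtain a generalized Heegaard splitting with incompressible thin levels, strongly irreducible thick levels and $c_1-c_0=\tau(E(F))$ (\cite{ST}).
Its levels can be isotoped to meet $T$ in essential circles (\cite[Section 2]{SS}).
It remains to find, on each compression body $C$, an adapted function increasing from $\partial_-C$ to $\partial_+C$ with critical points of index 0 and 1 only. These functions are then stacked, every second one upside down.

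We induct on the number of annuli of $T\cap C$ with both ends on $\partial_+C$.
If there is none, then $T\cap C$ misses a complete disk system and lies in $\partial_-C\times I$.
There each component is vertical or parallel into $\partial_-C$ (\cite{W}). In the latter case we make it the graph of a Morse function of one variable over an annulus or a torus. We use the height in $\partial_-C\times I$, and then attach the handles.

Otherwise, an outermost arc argument gives one such annulus $A$ and a $\partial$-compressing disk $\Delta$ for it whose interior misses $T$.
Cut $C$ along the disk component of the frontier of $N(A\cup\Delta)$.
In the resulting union $C'$ of compression bodies, $A$ is parallel into $\partial_+C'$ through a solid torus which misses the rest of $T$.
Apply the induction to the other components, place $A$ in a thin collar of $\partial_+C'$ with one circle of minima, and attach the 1-handle dual to the disk last.
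\end{proof}

To prove Theorems \ref{main} and \ref{zero}, we replace an adapted function on one side of $T$ by an $S^1$-invariant one, without increasing $c$.
The replacement is constructed in Section 3. Positive winding numbers are treated in Section 4, and winding number zero in Section 5.

\section{Reeb trees}
Let $Y$ be a connected 3-manifold with $\partial Y=(k\times S^1)\cup B$, where $k$ is a 1-manifold and $B$ is a connected surface or empty.
Let $h$ be a Morse function on $Y$ with no critical point on $\partial Y$, which vanishes on $B$ and increases inwards from it, and whose restriction to $k\times S^1$ is a Morse function of the point of $k$.
We call the critical points of $h|k$ {\it turns}.
A turn $x$ is {\it inner} if $x\times S^1$ consists of local extrema of $h$ on $Y$, and {\it outer} otherwise.
We may assume that the critical points and the turns lie at distinct non-zero levels.

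Suppose that every component of a regular level surface separates $Y$.
Then the space $\Gamma$ of components of level sets, the Reeb graph of $h$, is a tree. Let $\pi:Y\to\Gamma$ be the projection.
Each edge $a$ corresponds to a connected level surface, whose genus we denote by $\gamma(a)$.
Apart from the leaf $\pi(B)$, the vertices are as follows.
\begin{itemize}
\item An extremum or an inner turn gives a leaf, whose edge has genus zero.
\item At a saddle or an outer turn, the level surface on one side is obtained from that on the other by cutting along a circle, and capping off in the case of a saddle.
If the circle separates, the vertex is trivalent, and one genus is the sum of the other two.
Otherwise the vertex is bivalent, and the genus changes by one.
\end{itemize}
At an outer turn $x$, the two sides of the circle correspond to the two sides of $x$ in $k$.
So $\pi$ sends these sides to two different edges in the trivalent case, and to the edge of smaller genus in the bivalent case.

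We fix a {\it root} $\rho\in\Gamma$. It is $\pi(B)$ if $B\ne\emptyset$, and otherwise an interior point of an edge at a non-zero level. Let $\gamma$ be the genus of the edge at $\rho$.
A turn $x$ is {\it effective} if, on at least one side of $x$, the path $\pi|k$ leaves $\pi(x)$ in a direction away from $\rho$.
Inner turns are not effective, and trivalent turns are.
Let $\varepsilon$ be the number of effective turns and $\nu$ the number of the other turns.

\begin{lemma}\label{count}
If $B\ne\emptyset$, then $2c(h)\ge\gamma-1+\nu-\varepsilon$. If $B=\emptyset$, then $2c(h)\ge2\gamma-2+\nu-\varepsilon$.
\end{lemma}

\begin{proof}
Give the value $+1$ to saddles and effective turns, and $-1$ to extrema and the other turns.
The total value is $2c(h)+\varepsilon-\nu$.
Subdivide $\Gamma$ at $\rho$, and let $d(a)$ be the sum of the values of the vertices beyond an edge $a$, as seen from $\rho$.
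We show $d(a)\ge\gamma(a)-1$ by induction from the leaves. Let $v$ be the far end of $a$.

If $v$ is a leaf, then $d(a)=-1$ and $\gamma(a)=0$.
If $v$ is trivalent, with further edges $a',a''$, then
\[
d(a)=d(a')+d(a'')+1\ge\gamma(a')+\gamma(a'')-1\ge\gamma(a)-1.
\]
Let $v$ be bivalent, with further edge $a'$.
If its value is $+1$, then $d(a)\ge\gamma(a')\ge\gamma(a)-1$.
Otherwise $v$ is a turn which is not effective, so $a$ is the edge of smaller genus, and $d(a)\ge\gamma(a')-2=\gamma(a)-1$.

The lemma follows by applying this to the one or two edges at $\rho$.
\end{proof}

\begin{lemma}\label{ext}
Let $k_0$ be a component of $k$ with $\varepsilon_0$ effective turns and $\nu_0$ other turns.
In each of the following cases there are a surface $Q$ with $k_0\subset\partial Q$ and a Morse function $h'$ on $Q$, with no critical point on $\partial Q$, which agrees with $h$ on $k_0$ and has the same inner turns.
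\begin{itemize}
\item[(a)] If $k_0$ is an arc, $Q$ is a disk, $h'=0$ on $\partial Q-k_0$, and $h'$ has $(\nu_0-\varepsilon_0-1)/2$ saddles.
\item[(b)] If $k_0$ is a circle, $Q$ is an annulus, $h'$ is a non-zero constant on $\partial Q-k_0$, and $h'$ has $(\nu_0-\varepsilon_0)/2$ saddles.
\item[(c)] If $k_0$ is a circle and all edges of $\Gamma$ have genus zero, we may instead take $Q$ to be a disk, with $(\nu_0-\varepsilon_0-2)/2$ saddles.
\end{itemize}
The zeros of $h'$ in the interior of $Q$ form arcs. Each of them joins the ends of a subarc of $k_0$ which leaves a component of $h^{-1}(0)$ and returns to it from the same side.
\end{lemma}

\begin{proof}
Let $x$ be an effective turn or a zero of $h$ in the interior of $k_0$.
Follow $k_0$ from $x$, in a direction in which $\pi$ moves away from $\rho$, until $\pi$ first returns to $\pi(x)$. Call this subarc $I_x$.
Its interior is a component of $k_0\cap\pi^{-1}(U)$, where $U$ is a component of $\Gamma-\pi(x)$ which does not contain $\rho$.
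Since $\Gamma$ is a tree, two distinct such subarcs are disjoint, or one lies in the interior of the other.
The function $h-h(x)$ vanishes at both ends of $I_x$ and has the same sign just inside them.
The second end is not a turn, with one exception: $k_0$ may be a circle which visits $\pi(x)$ only at $x$. Then $I_x$ is all of $k_0$, and $\pi(x)$ is bivalent.

We build $Q$ from a collar of $k_0$ by attaching half-disks to its free boundary, on which we keep track of the turns.
The words inner and outer refer to the side on which we attach. We use three moves.
\begin{itemize}
\item[(i)] Make an outer turn inner, by adding one extremum.
\item[(ii)] Make an inner turn outer, by adding one saddle.
\item[(iii)] On a subarc whose maxima are inner and whose minima are outer, replace the function by a smaller one with the same ends. Symmetrically, if the minima are inner and the maxima are outer, replace it by a larger one.
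\end{itemize}
For (i) and (ii), view $h'$ as a path of functions on $k_0$, and reverse the direction in which one critical value moves. The values change arbitrarily little.
For (iii), attach the region between the two graphs, with $h'$ as the vertical coordinate. This adds no critical point.

First make all non-effective turns inner by (i).
Then treat the subarcs $I_x$ one at a time, innermost first.
When we reach $I_x$, its interior contains no zero and only inner turns.
By symmetry, suppose that the first and the last of these are maxima.
If $I_x$ contains a minimum in its interior, take the lowest maximum $y$ and an adjacent such minimum $z$.
The other neighbor of $z$ is higher than $y$. So, after making $y$ outer by (ii), we can cancel $y$ and $z$ by (iii), without creating zeros.
Repeating this, we leave a single inner maximum in the interior of $I_x$.
If $x$ is a turn, it is an outer minimum, and the function descends past $h(x)$ at the second end. So we can cancel the maximum against $x$ by (iii).
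If $x$ is a zero, we lower the maximum to just below zero by (iii). This creates one arc of zeros, joining the ends of $I_x$.

Each saddle removes two non-effective turns, and each effective turn is removed together with one non-effective turn.
In case (a), we finally reduce the whole arc to one inner maximum and lower the function to zero. This uses $(\nu_0-\varepsilon_0-1)/2$ saddles in all.

If $k_0$ is a circle and the exception does not occur, we reduce to two inner turns, using $(\nu_0-\varepsilon_0-2)/2$ saddles.
Capping off by a disk without critical points gives (c), where there is no bivalent vertex.
For (b), make one of the two turns outer by one more saddle.
In the exceptional case, we stop when only $x$ and one inner turn remain, which also takes $(\nu_0-\varepsilon_0)/2$ saddles.
In both cases, (iii) applied to the whole circle now leads to a constant function of the same sign.
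\end{proof}

Regard $h'$ as a function on $Q\times S^1$, and perturb each critical circle to two critical points of consecutive indices.
A saddle of $h'$ gives two saddles, and an extremum gives one saddle and one extremum.
Hence {\it the value of $c$ on $Q\times S^1$ is the number of saddles of $h'$}.
Since $h$ and $h'$ have the same inner turns, we can substitute $h'$ for $h$ along $k_0\times S^1$ in a larger manifold, and smooth the result without new critical points.

\section{Proof of Theorem \ref{main} (positive winding numbers)}
The last assertion is Proposition \ref{parity}.
For the inequalities we may assume that each $K_i$ is non-trivial, since otherwise we can delete $L_i$.
Put $P=E(L)$, $X_i=E(K_i)$, $T_i=\partial X_i$ and $T=\bigcup T_i$.
As $w_i>0$, $T$ is incompressible in $E(K)$.
Take $F$ as in Proposition \ref{incomp}, meeting $T$ minimally and hence in essential circles, and take $f$ as in Lemma \ref{adapt}. Thus $g_f(K)=c(f)+\frac12$.

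The curves $F\cap T_i$ represent $\pm w_i$ times the longitude of $K_i$.
So they, and all level circles on $T_i$, are longitudes of $K_i$, that is, meridians of $L_i$.

\begin{proof}[Proof of \eqref{comp}]
Let $F_0$ be the component of $F\cap P$ which contains $\partial F$, and put $b=|F_0\cap T|$.
Capping off $F_0$ by meridian disks gives a Seifert surface for $L_0$, so $g(F_0)\ge g(L_0)$.
Let $Y$ be $P$ cut along $F_0$. Let $B\subset\partial Y$ consist of the two copies of $F_0$ and the annulus between them on $\partial N(K)$. It has genus $2g(F_0)$.

The other components of $F\cap P$, and the components of the regular levels of $f|P$, cap off to closed surfaces in $S^3$. Hence they separate $Y$.
It follows that $F_0\cap T_i$ is homologous to $F\cap T_i$, and in particular is not empty. So $\partial Y-B$ consists of $b$ annuli.
Change the sign of $f$ across the other components of $F\cap P$, keeping it positive near $B$.
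This gives a function $h$ on $Y$ as in Section 3.
Apply Lemma \ref{ext}(a) to the $b$ arcs of $k$, and let $\sigma=(\nu-\varepsilon-b)/2$ be the total number of saddles. By Lemma \ref{count},
\[
c(f|P)=c(h)\ge g(F_0)+\sigma+\tfrac12(b-1).
\]

Attach a collar $T_i\times I$ to $X_i$, and extend each curve of $F_0\cap T_i$ across it by a vertical annulus.
Identify the complementary pieces of the collar with the solid tori $Q\times S^1$.
Let $R_i$ be the union of $F\cap X_i$, the vertical annuli, and the annuli of interior zeros of $h'$.
Each of the latter joins two curves of one component of $F\cap P$ from the same side, so the orientation of $F\cap X_i$ extends to $R_i$.
Thus $R_i$ is a surface of weight $w_i$ in $X_i\cup(T_i\times I)\cong E(K_i)$, and $f|X_i$ and $|h'|$ together give a height function for it.
By Lemma \ref{height},
\begin{equation}\label{key}
\sum_i\varphi(R_i)\le\frac b2+\sigma+\sum_i c(f|X_i)\le c(f)+\frac12-g(F_0)=g_f(K)-g(F_0).
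\end{equation}
Now \eqref{comp} follows from Proposition \ref{min}.
\end{proof}

\begin{proof}[Proof of the equality in \eqref{comp}]
Here $P$ is fibered, and the fiber $F_0$ has genus $g(L_0)$ and $w_i$ boundary curves on $T_i$.
Attach to these curves Seifert surfaces for $K_i$ which realize $g_{w_i}(K_i)$.
The exterior of the resulting Seifert surface for $K$ is obtained from $F_0\times I$ by attaching a handlebody along each annulus of $(F_0\cap T)\times I$.
Join the curves of $F_0\cap T$ to the remaining boundary curve of $F_0$ by disjoint arcs.
Their products with $I$ are disjoint disks, each of which meets one of the annuli in a spanning arc and misses the others.
Hence the exterior is a handlebody.
\end{proof}

\begin{proof}[Proof of \eqref{patt}]
Cut $E(K)$ along $T$, and fill both sides along the level circles.
Then $P$ becomes $E(L_0)$, and $X_i$ becomes the manifold $Z_i$ obtained by $0$-surgery on $K_i$.
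The pieces of $F$ cap off to a surface $\hat F$ of weight one in $E(L_0)$ and closed surfaces $G_i\subset Z_i$.
Extend $f$ over each filling torus $k\times D^2$ with one critical point on the core for each turn.
This point is an extremum if the turn is inner for the side being filled, and a saddle otherwise.
Each turn is inner for exactly one side, so the new contributions to $c$ cancel.
The resulting functions $\hat f$ on $E(L_0)$ and $f_i$ on $Z_i$ therefore satisfy
\begin{equation}\label{cap}
g_f(K)=c(\hat f)+\tfrac12+\sum_i c(f_i)\ge g_f(L_0)+\sum_i c(f_i),
\end{equation}
by Lemma \ref{height} and Proposition \ref{min}.

Suppose that $G_i$ has $r$ components, of total genus $g$, and cuts $Z_i$ into $u$ pieces.
Since some component is non-separating, $u\le r$.
The pieces have $2r$ boundary components in all, so connecting them requires $c_1-c_0\ge2r-u$. As in Lemma \ref{height},
\begin{equation}\label{closed}
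c(f_i)=c_1-c_0-\tfrac12\chi(G_i)\ge(2r-u)+(g-r)\ge g.
\end{equation}
At least $w_i$ components of $G_i$ are non-separating.
By Gabai's theorem \cite[Corollary 8.3]{G}, a non-separating closed surface in $Z_i$ has genus at least $g(K_i)$.
Hence $c(f_i)\ge w_i\,g(K_i)$.
\end{proof}

\section{Proof of Theorem \ref{zero} (winding number zero)}
If $K_1$ is trivial or $L$ is split, then $K=L_0$ and there is nothing to prove.
So we assume that $T$ is incompressible, and take $F$, $f$, $F_0$ and $Y$ as in Section 4.
Put $X=X_1$. Now $F\cap T$ may be empty, and the slope $\alpha$ of the level circles on $T$ need not be the longitude $\lambda$ of $K_1$.

\begin{proof}[Proof of {\rm(a)}]
If $\alpha=\lambda$, then \eqref{cap} holds, and it suffices to show $c(f_1)\ge0$.
If $G_1$ has a non-separating component, this is \eqref{closed}.
Otherwise, changes of sign turn $f_1$ into a Morse function on the closed manifold $Z_1$, and $c(f_1)=c_1-c_0\ge b_1(Z_1)-1=0$.

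If $\alpha\ne\lambda$, then filling $X$ along $\alpha$ gives a rational homology sphere.
So the components of $F\cap X$ and of the regular levels of $f|X$ separate $X$.
Changing signs, we can apply Section 3 to $X$, with $B=\emptyset$.

If some edge of $\Gamma$ has positive genus, put the root on it.
Then $c(f|X)\ge(\nu-\varepsilon)/2$ by Lemma \ref{count}, and this is the number of saddles in Lemma \ref{ext}(b).
Replace $X$ by $Q\times S^1$, and fill the new boundary torus so that $\lambda$ bounds a disk.
Extend $h'$ over the filling with the core as a circle of extrema and with no zeros. This does not change $c$.

If all edges have genus zero, then filling $X$ along $\alpha$ gives $S^3$. So $\alpha$ meets $\lambda$ once, and we may take $k=\lambda$.
Now $c(f|X)\ge(\nu-\varepsilon-2)/2$, and we replace $X$ by the solid torus $Q\times S^1$ of Lemma \ref{ext}(c).

In both cases $E(K)$ has become $E(L_0)$.
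The union of $F\cap P$ and the annuli of zeros is an oriented surface of weight one, with one boundary curve and a height function whose value of $c$ is at most $c(f)$.
Hence $g_f(L_0)\le g_f(K)$ by Proposition \ref{min}.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
Every connected proper surface in $P$ disjoint from $F_0$ separates $Y$.
Otherwise its union with $F_0$ would have connected complement, and $\pi_1(P)$ would have a free quotient of rank two.
So Section 3 applies to $Y$. We claim that
\begin{equation}\label{tun}
g_f(K)\ge g(F_0)+t(K_1).
\end{equation}
If $F$ meets $T$, then so does $F_0$, because $F$ is connected.
The proof of \eqref{key} applies without change and gives a surface $R_1$ of weight zero. Then \eqref{tun} follows from Proposition \ref{min}.

If $F$ misses $T$, then $k$ is a circle.
Lemma \ref{ext}(b) extends $f|X$ to a Morse function $f'$ on $X\cup(T\times I)\cong E(K_1)$ which is constant on the boundary.
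By Lemma \ref{height}, applied to the empty surface and to $f'$ or $-f'$, and by Lemma \ref{count},
\[
t(K_1)\le c(f')=c(f|X)+\tfrac12(\nu-\varepsilon)\le c(f)+\tfrac12-g(F_0).\qedhere
\]
\end{proof}

\begin{proof}[Proof of {\rm(c)}]
The standard genus one surface for $K$ is an annulus along $K_1$ plumbed with a Hopf band.
Its exterior is the boundary sum of $E(K_1)$ and a solid torus, so $g_f(K)\le t(K_1)+1$ by Proposition \ref{min}.
Here $P$ is the exterior of the Whitehead link. This is not a homology boundary link, since its Alexander polynomial is non-zero.
So \eqref{tun} holds, and it remains to show that $m$ is a boundary slope if $g(F_0)=0$.

In that case $F$ meets $T$, since $K$ is non-trivial, and $L_0$ bounds a disk in the manifold obtained by filling along $\alpha$.
Write $\alpha=p/q$ in the standard coordinates of the untwisted Whitehead link.
If $p=0$, that manifold is $S^2\times S^1$, and the disk misses a non-separating sphere. This would give a free quotient of $\pi_1(P)$ of rank two, so $p\ne0$.
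In the filled manifold, the standard genus one surface for $L_0$ has a Seifert matrix
$\left(\begin{smallmatrix}-q/p&1\\0&\pm1\end{smallmatrix}\right)$.
The rational Alexander module is trivial, so this matrix is singular and $q=0$.
Thus $\alpha$ is the slope $m$ on $K_1$.
Since $F\cap T$ is minimal, $F\cap X$ is an essential surface with this boundary slope.
\end{proof}

\section{Proof of Theorem \ref{sharp}}
We begin with a standard observation.

\begin{lemma}\label{gap}
If $K=L(J)$, where $J$ is hyperbolic, $L$ is non-split and $w_1=0$, then $g_f(K)>g(K)$.
\end{lemma}

\begin{proof}
Let a minimal genus Seifert surface $F$ meet $T=\partial E(J)$ minimally.
If $F\cap E(J)\ne\emptyset$, it has negative Euler characteristic, and its boundary is null-homologous in $T$.
Replacing it by annuli parallel into $T$ and discarding closed components would lower the genus.
So $E(F)$ contains the incompressible torus $T$, and is not a handlebody.
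\end{proof}

\begin{proof}[Proof of {\rm(a)}]
Let $J$ be the figure-eight knot in 2-bridge position, and let $\beta$ be the upper tunnel, which joins the two maxima.
Its ends divide $J$ into two arcs, and the union of $\beta$ with either arc is a trivial knot.
The exterior $E(J\cup\beta)$ is a boundary sum of two solid tori, whose longitudes are the meridians of the two arcs.

Let $L_0$ be a double of $J$, and let $F'$ be its standard genus one surface. By Lemma \ref{gap} and Theorem \ref{zero}(c), $g_f(L_0)=2$.
Contracting one of the two arcs of $J$ turns $\beta$ into a trivial knot $L_1$ which meets $J$ in one point.
We arrange that $L_1$ meets $F'$ only there, transversally.
Then $w_1=1$, and the exterior $H'$ of $F'\cup L_1$ is the boundary sum of $E(J\cup\beta)$ and a solid torus. So $H'$ is a handlebody.

Next let $\Sigma$ be the genus two fiber of the square knot.
The connected sum of the cores of two Hopf bands of opposite signs, one in each trefoil summand, is a non-separating curve $\ell\subset\Sigma$. It is unknotted and has framing zero.
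Push $\ell$ off $\Sigma$, and let $K_1$ be the satellite of $J$ defined by the link $\partial\Sigma\cup\ell$.
This link has linking number zero, and it is non-split because $\ell$ is essential in the fiber.
By Schubert's inequality and Lemma \ref{gap}, $g_f(K_1)\ge3$.

The surface $\Sigma$ becomes a Seifert surface $R$ for $K_1$. Let $\Sigma'$ be $\Sigma$ cut along $\ell$.
Since $\ell$ has framing zero, $E(R)$ is obtained by gluing $E(J)$ to $\Sigma'\times I$ along two meridional annuli of $J$.
We take these around the two arcs of $J$.
Drilling $\beta$ from $E(R)$ then leaves $\Sigma'\times I$ with a 1-handle attached, which is a handlebody $H$. Hence $g_f(K_1)=3$.
Moreover, the annulus $A=\partial\Sigma\times I$ is primitive in $H$, because $\Sigma'$ has other boundary components.

Now $K=L(K_1)$ has a Seifert surface of genus three, the union of the punctured $F'$ and $R$, with exterior $H'\cup_A E(R)$.
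Drilling $\beta$ leaves $H'\cup_AH$, which is a handlebody since $A$ is primitive in $H$.
So $g_f(K)\le4$ by Proposition \ref{min}, and equality follows from \eqref{comp}.
\end{proof}

For (b) we use the following theorem of Kobayashi and Qiu (\cite{KQ}).
Suppose that a closed essential surface $S$ cuts a 3-manifold $M$ into $N_1$ and $N_2$, and that each $N_i$ has a Heegaard splitting of distance at least $2(g(N_1)+g(N_2)-g(S))$, where $g(N_i)$ is the Heegaard genus.
Then the amalgamation of these splittings is the unique minimal genus Heegaard splitting of $M$, up to isotopy.

\begin{proof}[Proof of {\rm(b)}]
Let $H_1\cup_\Sigma H_2$ be the genus two Heegaard splitting of $S^3$.
The disk sets of $H_1$ and $H_2$ are nowhere dense in the space of projective measured laminations (\cite{Ma}).
So some pseudo-Anosov map has its attracting lamination outside both closures.
The images of a curve under its powers move arbitrarily far from both disk sets in the curve complex (\cite{He}).
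Hence there is a separating curve $J\subset\Sigma$ at distance at least $10$ from both disk sets.

The curve $J$ cuts $\Sigma$ into incompressible genus one Seifert surfaces $R_1,R_2$, and these cut $E(J)$ into copies of $H_1$ and $H_2$.
So $g_2(J)=2$. By Theorem \ref{main}, the $(2,1)$-cable of $J$ has free genus $2$, and $g_f(J)\le3$.
Suppose that $g_f(J)\le2$, and take $F$ as in Proposition \ref{incomp}. Then $\chi(F)\ge-3$.

We first show that $F$ is isotopic to $R_1$ or $R_2$.
Make $F\cap(R_1\cup R_2)$ consist of essential circles.
A component $G$ of $F\cap H_i$ is incompressible, has $\chi(G)\ge-3$, and has essential boundary disjoint from $J$.
If $G$ were not $\partial$-parallel, at most four $\partial$-compressions would produce an essential disk of $H_i$.
Each of them moves the boundary a distance at most one, so $J$ would be within distance $5$ of the disk set.
Therefore every such $G$ is $\partial$-parallel, and $F$ can be isotoped into a regular neighborhood of $R_1\cup R_2\cup\partial E(J)$.

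This neighborhood is the union of $R_1\times I$, $R_2\times I$ and a collar of $\partial E(J)$, glued along the annuli $\partial R_j\times I$.
Make $F$ meet these annuli minimally.
By \cite{W}, $F$ then consists of horizontal copies of the $R_j$ and of annuli in the collar.
As $F$ is connected and has boundary, it is one copy of some $R_j$ together with one annulus.
By symmetry we may take $F=R_1$, and then $\tau(E(R_1))\le1$.

So $E(R_1)=H_1\cup_{R_2}H_2$ has a Heegaard splitting of genus three.
Attach a 2-handle to $E(R_1)$ along $J$.
The resulting manifold $M$ has a genus three splitting with both of its boundary tori on the same side.
On the other hand, $M=N_1\cup_SN_2$, where $S$ is the torus obtained by capping off $R_2$, and $N_i$ is $H_i$ with a 2-handle attached along $J$.
In the natural genus two splitting of $N_i$, the only essential disk of the compression body is the one bounded by $J$. So this splitting has distance at least $10$, and in particular $S$ is essential in $M$.
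By the theorem of Kobayashi and Qiu, the amalgamation, which has genus three, is the only splitting of $M$ of genus at most three.
But the amalgamation separates the two boundary tori. This contradiction shows that $g_f(J)=3$.
\end{proof}

\end{document}
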